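# A direct proof of the John–Nirenberg theorem for generalized BMO martingale spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiao, Wu, Yang and Yi introduced the spaces $BMO_{r,q}(\alpha)$, whose norms involve sequences of stopping times. They proved that on a regular filtration these spaces do not depend on $r$. Their proof uses atomic decompositions, the equivalence of several Hardy–Lorentz spaces, and three duality theorems. We give a one-page proof that iterates one stopping rule and sums a geometric series. It covers all parameters at once and gives an explicit constant with the optimal power of the regularity constant. We also give a short, independent proof of their other main theorem, which identifies the dual of $H^s_{p,q}$.

## 1. Introduction

### 1.1. Definitions

Let $(\Omega,\mathcal F,\mathbb P)$ be a probability space with a filtration $(\mathcal F_n)_{n\ge0}$ that generates $\mathcal F$. The filtration is *regular*, with constant $R\ge1$, if $X_n\le RX_{n-1}$ for every nonnegative martingale $X$ and every $n\ge1$.

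For $f\in L_1$ put $f_n=\mathbb E(f\mid\mathcal F_n)$ and $f_\infty=f$. Then $f_\sigma=\mathbb E(f\mid\mathcal F_\sigma)$ for every stopping time $\sigma$. We write
$$L_r^0=\{f\in L_r:f_0=0\},\qquad |\sigma|=\mathbb P(\sigma<\infty),\qquad \inf\emptyset=\infty .$$

Fix $\alpha\ge0$ and $0<q\le\infty$. For $1\le r\le\infty$ and a sequence $\nu=(\nu_k)_{k\in\mathbb Z}$ of stopping times, set
$$
N_r(f,\nu)=\sum_k2^k|\nu_k|^{1-1/r}\|f-f_{\nu_k}\|_r,
\qquad
D(\nu)=\big\|(2^k|\nu_k|^{1+\alpha})_k\big\|_{\ell_q}.
$$
The space $BMO_{r,q}(\alpha)$ of [JWYY] consists of the $f\in L_r^0$ for which
$$
[f]_r:=\|f\|_{BMO_{r,q}(\alpha)}=\sup_{0<D(\nu)<\infty}\frac{N_r(f,\nu)}{D(\nu)}
$$
is finite. This supremum makes sense for every $f\in L_1^0$. Taking $\nu_0=0$ and all other $\nu_k=\infty$ gives $\|f\|_r\le[f]_r$, so its finiteness already implies $f\in L_r$.

For $q\le1$ this is the usual Lipschitz space $BMO_r(\alpha)$:
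$$
[f]_r=\|f\|_{BMO_r(\alpha)}:=\sup_{|\sigma|>0}|\sigma|^{-\alpha-1/r}\|f-f_\sigma\|_r\qquad(q\le1).\tag{1}
$$
Indeed, sequences with only one term different from $\infty$ give "$\ge$". For the reverse inequality,
$$
N_r(f,\nu)\le\|f\|_{BMO_r(\alpha)}\sum_k2^k|\nu_k|^{1+\alpha},\tag{2}
$$
and the sum is at most $D(\nu)$ when $q\le1$.

For a martingale $f$ with $f_0=0$, let
$$s_n(f)^2=\sum_{i=1}^n\mathbb E\big(|f_i-f_{i-1}|^2\mid\mathcal F_{i-1}\big),\qquad s(f)=s_\infty(f).$$
For $0<p,q<\infty$, the Hardy–Lorentz space $H^s_{p,q}$ consists of the martingales with $\|f\|_{H^s_{p,q}}=\|s(f)\|_{p,q}<\infty$, where
$$\|F\|_{p,q}^q=q\int_0^\infty y^{q-1}\,\mathbb P(|F|>y)^{q/p}\,dy .$$

### 1.2. The theorems

**Theorem A (John–Nirenberg).** *Let the filtration be regular with constant $R$. Let $\alpha\ge0$, $0<q\le\infty$ and $1\le r<\infty$. Then every $f\in L_1^0$ satisfies*
$$
[f]_1\le[f]_r\le\frac{(2R)^{1-1/r}}{1-2^{-\alpha-1/r}}\,[f]_1 .
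$$
*In particular, $BMO_{r,q}(\alpha)=BMO_{2,q}(\alpha)$ with equivalent norms. If $\alpha>0$, the same holds for $r=\infty$.*

**Theorem B (duality).** *Let the filtration be arbitrary. Let $0<p\le1$, $0<q<\infty$ and $\alpha=1/p-1$. Then $L_2^0$ is dense in $H^s_{p,q}$. The continuous linear functionals on $H^s_{p,q}$ are exactly the continuous extensions of the maps*
$$f\mapsto\mathbb E(fg)\quad(f\in L_2^0),\qquad g\in BMO_{2,q}(\alpha).$$
*The functional determines $g$, and its norm is comparable to $[g]_2$ with constants depending only on $p$ and $q$. By (1), the dual is $BMO_2(\alpha)$ when $q\le1$.*

These contain Theorems 1.2 and 1.3 of [JWYY], respectively. We use the numbering of the arXiv version.

### 1.3. Previous proofs

In [JWYY] the John–Nirenberg theorem is obtained by showing that, for each $r$, the space $BMO_{r,q}(\alpha)$ is the dual of the same Hardy–Lorentz space. The proof uses:

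- atomic decompositions of two kinds of Hardy–Lorentz space (Theorems 3.1 and 3.3);
- two criteria for membership in $L_{p,q}$, quoted from Abu-Shammala and Torchinsky [AT];
- the equivalence of the martingale Hardy–Lorentz spaces on regular filtrations, quoted from Weisz [W];
- three duality theorems, for $r=2$, for $1<r<\infty$ and for $r=1$ (Theorems 4.2, 5.2 and 5.4, with Proposition 5.5).

The results have been extended to Lorentz–Karamata spaces [JXZ], grand Lorentz spaces [HL], weighted Lorentz spaces [FJW] and variable Lorentz–Karamata spaces [HDLW]. As far as I know, the existing proofs for $q>1$ all keep the route through atoms and duality; see for example [HL] and [HDLW].

For norms involving a single stopping time, direct proofs are classical [JN, G]. Recent versions appear in [HMW] and [HZ]. Applying such a result to each term of $N_r$ only gives a bound like (2), with an $\ell_1$ norm. For $q>1$ the theorem requires the smaller $\ell_q$ norm.

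### 1.4. What is new

The main contribution is the proof of Theorem A. It uses no Hardy space, square function, atom or duality, and it does not assume the classical John–Nirenberg theorem. Its inputs are optional stopping, the convergence $f_n\to f$, and the inequalities of Hölder and Minkowski.

The stopping rule is the Calderón–Zygmund rule used in [JN]. Keeping the oscillation of each generation, instead of bounding it by a norm, is the idea behind the decompositions of Garnett–Jones [GJ], Fujii [F] and Lerner [L]; see also [LOR, Lemma 5.1]. The new step is to run this construction from all the $\nu_k$ at once and to use *each generation as a test sequence in the definition of $[f]_1$*. Generation $j$ costs a factor $2^{j(1-1/r)}$, while its denominator gains a factor $2^{-j(1+\alpha)}$.

For Theorem B the simplification is more modest. We keep the standard stopping times of Herz and Weisz [H, W] and the test functions of [JWYY]. One truncation inequality replaces the atomic characterization and both criteria from [AT]. It also treats $q\le1$ and $q>1$ together.

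## 2. Proof of Theorem A

Put $\theta=1-1/r$.

**Lemma 1.** *Let $f\in L_1$ and $t>0$, and let $\sigma$ be a stopping time with $|\sigma|\le t$. There is a stopping time $\tau\ge\sigma$ such that*
$$
|\tau|\le t/2\qquad\text{and}\qquad\|f_\tau-f_\sigma\|_r\le(2R/t)^{\theta}\,\|f-f_\sigma\|_1 .
$$

*Proof.* Let $X=|f-f_\sigma|$ and $\lambda=2\,\mathbb EX/t$. If $\lambda=0$, take $\tau=\infty$. Otherwise let $X_n=\mathbb E(X\mid\mathcal F_n)$ and
$$\tau=\inf\{n\ge\sigma:X_n>\lambda\}.$$
Then $\lambda|\tau|\le\mathbb EX_\tau=\mathbb EX$, so $|\tau|\le t/2$.

The function $u=f_\tau-f_\sigma=\mathbb E(f-f_\sigma\mid\mathcal F_\tau)$ satisfies $|u|\le X_\tau$, so $\|u\|_1\le\mathbb EX$. It also satisfies $|u|\le R\lambda$:

- where $\tau=\sigma$, we have $u=0$;
- where $\sigma<\tau<\infty$, we have $X_\tau\le RX_{\tau-1}\le R\lambda$;
- where $\sigma<\tau=\infty$, we have $X_\tau=\lim_nX_n\le\lambda$.

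Hence $\|u\|_r\le\|u\|_\infty^{\theta}\|u\|_1^{1-\theta}\le(2R/t)^\theta\,\mathbb EX$. ∎

*Proof of Theorem A.* The function $f-f_\sigma$ vanishes outside $\{\sigma<\infty\}$. Hölder's inequality therefore gives $\|f-f_\sigma\|_1\le|\sigma|^\theta\|f-f_\sigma\|_r$, and so $[f]_1\le[f]_r$.

For the other inequality, assume $[f]_1<\infty$ and fix $\nu$ with $0<D(\nu)<\infty$. For each $k$, start from $\nu_k^0=\nu_k$. Obtain $\nu_k^{j+1}$ by applying Lemma 1 with $\sigma=\nu_k^j$ and $t=2^{-j}|\nu_k|$. (If $|\nu_k|=0$, put $\nu_k^j=\nu_k$ for all $j$.) This gives stopping times $\nu_k^0\le\nu_k^1\le\cdots$ with $|\nu_k^j|\le2^{-j}|\nu_k|$. Thus the sequence $\nu^j=(\nu_k^j)_{k\in\mathbb Z}$ satisfies
$$
D(\nu^j)\le2^{-j(1+\alpha)}D(\nu).\tag{3}
$$

For fixed $k$, almost surely $\nu_k^j=\infty$ for all large $j$. Hence
$$f-f_{\nu_k}=\sum_{j\ge0}\big(f_{\nu_k^{j+1}}-f_{\nu_k^j}\big)\quad\text{a.s.}$$
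Minkowski's inequality and Lemma 1 give
$$
|\nu_k|^\theta\|f-f_{\nu_k}\|_r\le(2R)^\theta\sum_{j\ge0}2^{j\theta}\|f-f_{\nu_k^j}\|_1 .
$$
Multiply by $2^k$ and sum over $k$. Using $N_1(f,\nu^j)\le[f]_1D(\nu^j)$ and (3), we get
$$
N_r(f,\nu)\le(2R)^\theta\sum_{j\ge0}2^{j\theta}N_1(f,\nu^j)
\le(2R)^\theta\,[f]_1\,D(\nu)\sum_{j\ge0}2^{-j(\alpha+1/r)} .
$$
Since $\alpha+1/r>0$, the series converges and gives the stated constant. ∎

## 3. Proof of Theorem B

This section does not use Section 2 or regularity. Constants depend only on $p$ and $q$. Splitting the defining integral at the powers of $2$ gives
$$
\|F\|_{p,q}\approx\big\|\big(2^j\,\mathbb P(|F|>2^j)^{1/p}\big)_{j\in\mathbb Z}\big\|_{\ell_q}.\tag{4}
$$

**Lemma 2.** *Let $0<p\le1$ and $0<q<\infty$. Suppose that $F_k\ge0$, $\mathbb P(F_k\ne0)\le t_k$ and $\|F_k\|_2\le2^kt_k^{1/2}$ for all $k\in\mathbb Z$. Then $F=\sum_kF_k$ satisfies*
$$\|F\|_{p,q}\le C\,\big\|(2^kt_k^{1/p})_k\big\|_{\ell_q}.$$

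*Proof.* Truncation at height $2^j$ is subadditive on nonnegative functions, so
$$
2^j\,\mathbb P(F>2^j)^{1/2}\le\|\min(F,2^j)\|_2\le\sum_k\|\min(F_k,2^j)\|_2\le\sum_k\min(2^k,2^j)\,t_k^{1/2}.
$$
Put $x_j=2^{jp/2}\,\mathbb P(F>2^j)^{1/2}$ and $y_k=2^{kp/2}t_k^{1/2}$. Since $p\le1$, it follows that
$$
x_j\le\sum_{m\in\mathbb Z}2^{mp/2}\min(2^{-m},1)\,y_{j-m}\le\sum_{m\in\mathbb Z}2^{-|m|p/2}\,y_{j-m}.
$$
Let $a=2q/p$ and $b=\min(1,a)$. The functional $\|\cdot\|_{\ell_a}^b$ is subadditive and shift invariant, so
$$\|x\|_{\ell_a}^b\le\|y\|_{\ell_a}^b\sum_m2^{-|m|pb/2}.$$
This proves the lemma, because $\|x\|_{\ell_a}^{2/p}\approx\|F\|_{p,q}$ by (4) and $\|y\|_{\ell_a}^{2/p}=\|(2^kt_k^{1/p})_k\|_{\ell_q}$. ∎

We use three immediate properties of $s$.

- It is subadditive.
- The martingales with $s(f)\in L_2$ are those generated by elements of $L_2^0$, and $\|s(f)\|_2=\|f\|_2$.
- Write $f^\sigma=(f_{n\wedge\sigma})_n$ for the stopped martingale. If $s(f)<\infty$ a.s. and $\sigma\le\tau$, then $s(f^\tau-f^\sigma)^2=s_\tau(f)^2-s_\sigma(f)^2$. In particular, this vanishes on $\{\sigma=\infty\}$.

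The bound $\mathbb P(s(f)>y)\le\min(1,\|f\|_2^2/y^2)$ shows that $L_2^0$ embeds continuously in $H^s_{p,q}$.

**Density.** Given $f\in H^s_{p,q}$, define the nondecreasing sequence of stopping times
$$\nu_k=\inf\{n\ge0:s_{n+1}(f)>2^k\}.$$
Then $\{\nu_k<\infty\}=\{s(f)>2^k\}$, so $D(\nu)\approx\|f\|_{H^s_{p,q}}$ by (4). Moreover,
$$
s(f^{\nu_k})\le2^k,\qquad s(f-f^{\nu_k})\le s(f)\,\mathbf 1_{\{s(f)>2^k\}}.\tag{5}
$$
The first bound gives $f^{\nu_k}\in L_2^0$. The second gives $f^{\nu_k}\to f$ in $H^s_{p,q}$ as $k\to\infty$, by dominated convergence in the integral defining $\|\cdot\|_{p,q}$.

**Every $g\in BMO_{2,q}(\alpha)$ defines a functional.** Let $f\in L_2^0$, take $\nu$ as above, and put $u_k=f_{\nu_{k+1}}-f_{\nu_k}$. By (5), $f_{\nu_k}$ tends in $L_2$ to $0$ as $k\to-\infty$ and to $f$ as $k\to\infty$. Hence $f=\sum_ku_k$ in $L_2$.

We have $\mathbb E(u_k\mid\mathcal F_{\nu_k})=0$ and $s(u_k)\le2^{k+1}\mathbf 1_{\{\nu_k<\infty\}}$. The latter gives $\|u_k\|_2\le2^{k+1}|\nu_k|^{1/2}$. By Cauchy–Schwarz,
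$$
|\mathbb E(fg)|\le\sum_k\big|\mathbb E\big(u_k(g-g_{\nu_k})\big)\big|\le2N_2(g,\nu)\le2[g]_2D(\nu)\le C[g]_2\|f\|_{H^s_{p,q}} .
$$
By density, the functional extends uniquely to $H^s_{p,q}$.

**Every functional arises in this way.** Let $\varphi\in(H^s_{p,q})^*$. By the Riesz representation theorem there is a unique $g\in L_2^0$ with $\varphi(f)=\mathbb E(fg)$ for all $f\in L_2^0$.

Take any sequence $\nu$ with $0<D(\nu)<\infty$. Let $K$ be a finite set of indices $k$ for which $\|g-g_{\nu_k}\|_2\ne0$, and put
$$
h_k=2^k|\nu_k|^{1/2}\,\frac{\overline{g-g_{\nu_k}}}{\|g-g_{\nu_k}\|_2},\qquad h=\sum_{k\in K}h_k\in L_2^0 .
$$
The function $s(h_k)$ vanishes outside $\{\nu_k<\infty\}$ and has $L_2$ norm $2^k|\nu_k|^{1/2}$. Since $s(h)\le\sum_{k\in K}s(h_k)$, Lemma 2 with $t_k=|\nu_k|$ gives $\|h\|_{H^s_{p,q}}\le CD(\nu)$. As $g-g_{\nu_k}$ is orthogonal to $g_{\nu_k}$,
$$
\sum_{k\in K}2^k|\nu_k|^{1/2}\|g-g_{\nu_k}\|_2=\mathbb E(hg)=\varphi(h)\le C\|\varphi\|\,D(\nu).
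$$
Taking the supremum over $K$ and then over $\nu$ gives $[g]_2\le C\|\varphi\|$. ∎

## 4. Remarks

**1. Duality for other exponents.** On a regular filtration, Theorems A and B together give $(H^s_{p,q})^*=BMO_{r,q}(1/p-1)$ for $0<p\le1$, $0<q<\infty$ and $1\le r<\infty$. Thus Theorem 5.2 of [JWYY], a step in the original proof, becomes a corollary.

**2. The power of $R$ is optimal.** For $r<\infty$, the constant in Theorem A is at most $3rR^{1-1/r}$, because $2^{1/r}-1\ge(\log2)/r$.

For a lower bound, let $R\ge2$ and let $B$ be an event of probability $1/R$. Take $\mathcal F_0$ trivial and $\mathcal F_n=\mathcal F=\sigma(B)$ for $n\ge1$. This filtration is regular with constant $R$. Let $f=\mathbf 1_B-1/R$. Every stopping time is either identically $0$ or everywhere at least $1$, so
$$N_r(f,\nu)=\|f\|_r\sum_{k:\,\nu_k=0}2^k .$$
The sum does not depend on $r$ and is at most $2D(\nu)$. Therefore
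$$\frac{[f]_r}{[f]_1}=\frac{\|f\|_r}{\|f\|_1}\ge\frac12R^{1-1/r}.$$

**3. Vector-valued functions.** Section 2 applies word for word to Bochner integrable functions with values in any Banach space, with the same constant.

**4. Other denominators.** The proof of Theorem A uses the form of $D$ only through (3). Let $\phi$ be positive on $(0,1]$ with $\phi(0)=0$. Suppose that, for some $M\ge1$ and $\beta>\theta$,
$$\phi(\delta t)\le M\delta^\beta\phi(t)\qquad(0<\delta,t\le1).$$
If $|\nu_k|^{1+\alpha}$ is replaced by $\phi(|\nu_k|)$ in the definition of $D$, the same proof gives Theorem A with constant $M(2R)^\theta/(1-2^{\theta-\beta})$. For $r<\infty$ this includes $\phi(t)=t^{1+\alpha}(1+\log(1/t))^\gamma$ for every real $\gamma$.
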